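\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\patt}{\mathbf{p}}

\title{A Simple Algorithm for Diameter\texttt{+}1 in Unit-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Gao, and Le gave an $\tilde O(n^{2-1/18})$-time algorithm for approximating the diameter of an $n$-vertex unit-disk graph with additive error $1$. We give a short, self-contained proof of their theorem. Our algorithm is deterministic, runs in $O(n^{2-1/14}\log^2 n)$ time, and approximates every eccentricity with additive error $1$. Its only subroutines are breadth-first search and sorting.

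We cut the graph into pieces of small diameter, so that each piece is a union of few cliques. If a piece has at least as many boundary vertices as cliques, we search from each clique. Otherwise its boundary is small, and the rest of the graph has few distance patterns to it. No separator theorem, recursion, or dummy vertex is needed.
\end{abstract}

\section{Introduction}

The \emph{unit-disk graph} $G$ of a set $V$ of $n$ points in the plane joins $u,v\in V$ when their Euclidean distance $|uv|$ is at most $1$. This is the intersection graph of congruent disks centered at the points. We write $d(u,v)$ for the number of edges on a shortest path. For a nonempty set $A\subseteq V$, let
\[
d(A,v)=\min_{a\in A}d(a,v)\qquad\text{and}\qquad \ecc(A)=\max_{v\in V}d(A,v).
\]
The \emph{eccentricity} of a vertex $u$ is $\ecc(u)=\ecc(\{u\})$, and the \emph{diameter} is the largest eccentricity. A \emph{$+\beta$-approximation} of a number $x$ is a number in $[x,x+\beta]$.

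Although $G$ can be dense, a breadth-first search (BFS) takes only $O(n\log n)$ time~\cite{CJ15,CS16}, so the diameter can be found in $O(n^2\log n)$ time. Chang, Gao, and Le~\cite{CGL24} gave a $+2$-approximation in $\tilde O(n^{2-1/18})$ time, and the main theorem of their full version~\cite{CGLfull} lowers the error to $1$. Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{CCGKLZ25} then computed the exact diameter with a Las Vegas algorithm in $n^{2-1/18+o(1)}$ time. More recently, de Berg, Jansen, and Lamme~\cite{BJL26} obtained a $+2$-approximation for arbitrary pseudo-disks of constant complexity in $\tilde O(n^{2-1/14})$ expected time.

Each of these results needs substantial machinery. The first uses a recursive clustering built from well-separated clique-based separators. The second uses stabbing paths and data structures on envelopes of pseudo-segments. The third uses a star-based clustering built from random stackings.

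\begin{question}\label{q:simple}
Can the diameter of a unit-disk graph be $+1$-approximated in truly subquadratic time using little more than BFS?
\end{question}

\subsection{Main Results}

The answer to Question~\ref{q:simple} is yes, and the simpler algorithm is also faster.

\begin{theorem}\label{thm:main}
Given $n$ points in the plane, a deterministic algorithm computes a $+1$-approximation of the eccentricity of every vertex of their unit-disk graph in $O(n^{2-1/14}\log^2 n)$ time. In particular, it computes a $+1$-approximation of the diameter in $\tilde O(n^{2-1/18})$ time.
\end{theorem}

The last sentence is the main theorem of~\cite{CGLfull}. We do not treat the pseudo-disk and distance-oracle results of that paper. Our proof quotes three textbook facts: the non-planarity of $K_5$, the Sauer--Shelah lemma, and planar nearest-neighbor search. Each is stated where it is used.

We work in the real RAM, using the floor function to place points in a grid. We assume that $n\ge2$ and that the points are distinct: discarding repeated points changes no eccentricity unless all points coincide. We also assume that $G$ is connected, which one BFS can check.

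\subsection{Technical Ideas}\label{sec:ideas}

\paragraph{Cliques as sources.}
If $C$ is a clique and $u\in C$, then $d(C,v)\le d(u,v)\le d(C,v)+1$ for all $v$. Therefore
\begin{equation}\label{eq:clique}
\ecc(u)\le \ecc(C)+1\le \ecc(u)+1 .
\end{equation}
So it suffices to partition $V$ into cliques and to compute $\ecc(C)$ \emph{exactly} for each of them. Every other step of the algorithm is free of error.

The cliques come from the grid of half-open squares of side $1/2$. A \emph{cell} is the set of points of $V$ in one square, and every cell is a clique. Since $|uv|\le d(u,v)$, a set of vertices with pairwise distances $O(\Delta)$, where $\Delta\ge1$, meets $O(\Delta^2)$ cells. The eccentricity of one clique costs one BFS, by the following version of the algorithm of Chan and Skrepetos~\cite{CS16}.

\begin{lemma}\label{lem:bfs}
For $\varnothing\ne A\subseteq W\subseteq V$, the distances in $G[W]$ from the set $A$ to all vertices of $W$ can be computed in $O(n\log n)$ time.
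\end{lemma}

\paragraph{Low-diameter decomposition.}
There may be $\Omega(n)$ cells, so nearby cliques have to share work. We group them by the ball-growing method of Awerbuch~\cite{Awe85}, which Chan et al.~\cite{CCGKLZ25} brought to the diameter problem.

\begin{lemma}\label{lem:ldd}
Let $1\le\ell\le n$ be an integer and let $\Delta=4\ell\lceil\log_2 n\rceil$. In $O((n^2/\ell)\log n)$ time we can find a partition of $V$ into \emph{pieces} and a set $S$ of at most $n/\ell$ \emph{boundary vertices} such that:
\begin{enumerate}
\item any two vertices of the same piece are at distance at most $\Delta$ in $G$;
\item every edge between different pieces has both ends in $S$.
\end{enumerate}
\end{lemma}

Both lemmas are standard. Their short proofs are in Section~\ref{sec:ldd}.

\paragraph{Comparing the boundary with the number of cliques.}
We can afford one BFS per boundary vertex. Suppose that a piece has $b$ boundary vertices and meets $k=O(\Delta^2)$ cells. If $b\ge k$, the piece can pay for a BFS from each of its cliques. If $b<k$, then $b=O(\Delta^2)$, however many vertices the piece contains. The rest of the graph then has only $\Delta^{O(1)}$ distance patterns to this boundary, and one vertex per pattern is enough to find the eccentricities.

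This comparison is the new step. It replaces the clusterings of~\cite{CGLfull,BJL26}, and it replaces the treatment of large pieces in~\cite{CCGKLZ25}, which is where that paper needs stabbing paths, envelopes, and randomness. It also means that our boundaries consist of individual vertices, where those of~\cite{CGLfull} consist of cliques. This matters for correctness: Remark~\ref{rem:dummy} gives a counterexample to the bound on patterns to cliques that is used in~\cite{CGLfull} to pass from $+2$ to $+1$.

\subsection{Additional Related Work}

\paragraph{Distance patterns.}
Patterns were introduced for planar graphs by Li and Parter~\cite{LP19} and developed in~\cite{FMW21,LW24}. Keeping the farthest vertex of each pattern comes from this line of work. Chan et al.~\cite{CCGKLZ25} apply patterns to the small pieces of a low-diameter decomposition, and our Step~3b is a variant of that routine. Measuring distances from a whole clique, so as to lose only $1$, appears in~\cite{ABT24,CGLfull}.

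\paragraph{VC-dimension.}
The idea of turning a shattered set into a complete graph made of shortest paths goes back to Chepoi, Estellon, and Vax\`es~\cite{CEV07}. Abu-Affash et al.~\cite{ACMMSS21} and Duraj, Konieczny, and Pot\k{e}pa~\cite{DKP24} bounded the VC-dimension of balls in unit-disk graphs by $4$. Chang, Gao, and Le~\cite{CGL24} proved the same bound for patterns, even for pseudo-disks. Thus Theorem~\ref{thm:patterns} is not new. Our proof follows the same plan, with the geometry reduced to one inequality.

\section{VC-dimension of Unit-Disk Graphs}

\subsection{Crossing Shortest Paths}

We draw each path of $G$ with straight edges. A path without edges is drawn as a point.

\begin{lemma}\label{lem:cross}
Let $P$ be a shortest path from $u$ to $s$, and let $Q$ be a shortest path from $v$ to $t$. If their drawings have a common point, then
\[
d(u,t)+d(v,s)\le d(u,s)+d(v,t)+1 .
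\]
\end{lemma}

\begin{proof}
Let $z$ be a common point. Among all vertices of $P$ and $Q$, let $w$ minimize $|wz|$. The statement is symmetric in $P$ and $Q$, so assume that $w$ is a vertex of $P$. If $w$ is also a vertex of $Q$, exchanging the two paths at $w$ proves the inequality.

Otherwise $z$ is not a vertex of $Q$, since that would force $w=z$. So $z$ lies on an edge $xy$ of $Q$, where $x$ precedes $y$. By the choice of $w$,
\[
|wx|\le |wz|+|zx|\le |yz|+|zx|=|xy|\le1 ,
\]
and in the same way $|wy|\le 1$. Hence
\[
d(u,t)\le d(u,w)+1+d(y,t)\qquad\text{and}\qquad d(v,s)\le d(v,x)+1+d(w,s).
\]
Add these, and use $d(u,w)+d(w,s)=d(u,s)$ and $d(v,x)+d(y,t)=d(v,t)-1$.
\end{proof}

\subsection{The Number of Distance Patterns}

Fix a set $B\subseteq V$ and a vertex $s_0\in B$. The \emph{pattern} of a vertex $v$ is the integer vector $\patt_v$ given by
\[
\patt_v[s]=d(v,s)-d(v,s_0)\qquad(s\in B).
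\]
A family of sets \emph{shatters} a set $Y$ if every subset of $Y$ is the intersection of $Y$ with a member of the family. We use two classical results.
\begin{itemize}
\item \emph{Non-planarity of $K_5$}, in the form of van Kampen and Flores~\cite[Theorem~5.1.1]{Mat03}. Under any continuous map from $K_5$ to the plane, some two edges without a common endpoint have intersecting images. No injectivity or general position is assumed.
\item \emph{The Sauer--Shelah lemma}~\cite{Sau72,She72}. A family of subsets of an $m$-element set that shatters no set of five elements has at most $\sum_{i=0}^4\binom mi=O(m^4)$ members.
\end{itemize}

\begin{theorem}\label{thm:patterns}
Let $\Delta\ge1$ be an integer such that $d(s_0,s)\le\Delta$ for all $s\in B$. Then the vertices of $G$ have $O((|B|\Delta)^4)$ distinct patterns.
\end{theorem}

\begin{proof}
All entries of a pattern lie in $\{-\Delta,\dots,\Delta\}$. So $\patt_v$ is determined by the set
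\[
X(v)=\bigl\{(s,\delta)\in B\times\{-\Delta,\dots,\Delta\} : \patt_v[s]\le\delta\bigr\}.
\]
By the Sauer--Shelah lemma, it suffices to show that these sets shatter no five elements.

Suppose that they shatter $(t_1,\delta_1),\dots,(t_5,\delta_5)$. Then for each edge $e$ of the complete graph on $\{1,\dots,5\}$ there is a vertex $v_e$ such that
\[
\patt_{v_e}[t_i]\le\delta_i\quad\Longleftrightarrow\quad i\in e .
\]
Map $K_5$ to the plane by sending vertex $i$ to $t_i$, and sending each edge $e=\{i,i'\}$ along shortest paths from $t_i$ to $v_e$ and from $v_e$ to $t_{i'}$. Some two disjoint edges $e,f$ have intersecting images. Put $u=v_e$ and $v=v_f$. Then for some $i\in e$ and $j\in f$, a shortest path from $u$ to $t_i$ meets a shortest path from $v$ to $t_j$. Since $j\notin e$ and $i\notin f$,
\[
\patt_u[t_j]+\patt_v[t_i]\ \ge\ (\delta_j+1)+(\delta_i+1)\ \ge\ \patt_u[t_i]+\patt_v[t_j]+2 .
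\]
Adding $d(u,s_0)+d(v,s_0)$ to both sides gives $d(u,t_j)+d(v,t_i)\ge d(u,t_i)+d(v,t_j)+2$. This contradicts Lemma~\ref{lem:cross}.
\end{proof}

The following remark is not used in the proof of Theorem~\ref{thm:main}.

\begin{remark}[Patterns to cliques]\label{rem:dummy}
Theorem~\ref{thm:patterns} fails if the vertices of $B$ are replaced by disjoint cliques. Fix $k$, and choose distinct numbers $x_I\in[0,1/2]$, one for each $I\subseteq\{1,\dots,k\}$. Take the points $(x_I,t)$ for $t=0,\dots,k+1$. Each row is a clique, and the only other edges join consecutive points of a column. (Moving the rows slightly closer gives the same graph without tangent disks.)

Let $C_0$ be row $0$, let $C_t=\{(x_I,t):t\in I\}$ for $1\le t\le k$, and let $v_I=(x_I,k+1)$. Then
\[
d(C_t,v_I)-d(C_0,v_I)=\begin{cases}-t&\text{if }t\in I,\\ -t+1&\text{if }t\notin I.\end{cases}
\]
So there are at least $2^k$ patterns, and the $k$ pairs $(C_t,-t)$ are shattered.

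In~\cite[Section~2.3]{CGLfull}, each clique $C$ of a vertex-disjoint family is replaced by a star with a dummy center and edges of length $1/2$. The patterns to the dummy centers are asserted to have VC-dimension at most $4$. The center for $C$ is at distance $d(C,v)+1/2$ from each original vertex $v$, so the example with $k\ge5$ refutes that assertion as stated. The assertion is used there only for the step from $+2$ to $+1$, and Theorem~\ref{thm:main} shows that the $+1$ result for unit-disk graphs is nevertheless true.
\end{remark}

\section{\texttt{+}1-Approximation for Diameter in Unit-Disk Graphs}

We now prove Theorem~\ref{thm:main}. Set
\[
\ell=\bigl\lceil n^{1/14}/\log_2 n\bigr\rceil\qquad\text{and}\qquad\Delta=4\ell\lceil\log_2 n\rceil=O(n^{1/14}).
\]

\paragraph{Computing approximate eccentricities.}
The algorithm partitions $V$ into cliques and computes $\ecc(C)$ for each clique $C$. It reports $\ecc(C)+1$ for every vertex of $C$, which is a $+1$-approximation by~\eqref{eq:clique}. The largest reported value is then a $+1$-approximation of the diameter.

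\begin{itemize}
\item \textsf{Step 1.} Run a BFS from an arbitrary vertex $x$. If $\ecc(x)\le2\Delta+1$, take the nonempty cells as the cliques, run a BFS from each, and stop.

\item \textsf{Step 2.} Compute the pieces and the set $S$ of Lemma~\ref{lem:ldd}. The cliques are the nonempty intersections of a piece with a cell.

\item \textsf{Step 3.} For each piece $R$, let $B=R\cap S$, let $b=|B|$, and let $k$ be the number of cliques into which $R$ was split.
\begin{itemize}
\item \textsf{Step 3a.} If $b\ge k$, run a BFS in $G$ from each of the $k$ cliques.
\item \textsf{Step 3b.} If $b<k$, run a BFS in $G$ from each $s\in B$. This gives $d(s,v)$ for all $v$, and hence $d(C,s)$ for each clique $C$ of $R$. Fix $s_0\in B$, and sort the vertices outside $R$ by their patterns. For each pattern that occurs, keep one such vertex that is farthest from $s_0$. Let $T$ be the set of vertices kept. For each clique $C$ of $R$, compute
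\begin{equation}\label{eq:ecc}
\ecc(C)=\max_{v\in T}\ \min_{s\in B}\ \bigl(d(C,s)+d(s,v)\bigr).
\end{equation}
\end{itemize}
\end{itemize}

\paragraph{Correctness.}
Only Step~3b needs justification. For every clique $C$ and vertex $y$ we have $d(x,y)\le d(C,x)+1+d(C,y)$, so $\ecc(x)\le2\ecc(C)+1$. Since the algorithm did not stop in Step~1, every clique has $\ecc(C)>\Delta$. If $C\subseteq R$, all vertices of $R$ are within distance $\Delta$ of $C$. Thus $\ecc(C)$ is attained outside $R$. In particular $R\ne V$, and $B\ne\varnothing$ because $G$ is connected.

Let $v\notin R$. A shortest path from $C$ to $v$ uses an edge leaving $R$, so it passes through $B$. Hence
\[
d(C,v)=\min_{s\in B}\bigl(d(C,s)+d(s,v)\bigr)=d(s_0,v)+\min_{s\in B}\bigl(d(C,s)+\patt_v[s]\bigr).
\]
The last minimum depends on $v$ only through its pattern. Among the vertices outside $R$ with a given pattern, one that is farthest from $s_0$ is therefore also farthest from $C$. This proves~\eqref{eq:ecc}.

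\paragraph{Running time.}
If the algorithm stops in Step~1, there are $O(\Delta^2)$ nonempty cells, and the time is $O(\Delta^2n\log n)=O(n^{8/7}\log n)$. Step~2 takes $O((n^2/\ell)\log n)$ time.

We claim that Step~3 spends $O(bn\log n)$ time on a piece with $b$ boundary vertices. For Step~3a this holds because $k\le b$. In Step~3b, it covers the $b$ searches, the values $d(C,s)$, and the sorting of at most $n$ vectors of length $b$. It remains to evaluate~\eqref{eq:ecc}. Here $b<k=O(\Delta^2)$, so Theorem~\ref{thm:patterns} gives $|T|=O((b\Delta)^4)=O(\Delta^{12})$. The evaluation for all $k$ cliques thus takes
\[
O(k\cdot|T|\cdot b)=O(\Delta^{14}b)=O(nb)
\]
time, which proves the claim.

The pieces are disjoint, so their values of $b$ sum to $|S|\le n/\ell$. The total time is
\[
O\bigl((n^2/\ell)\log n\bigr)=O\bigl(n^{2-1/14}\log^2 n\bigr).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

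\section{Low-Diameter Decomposition and Breadth-First Search}\label{sec:ldd}

\subsection{Growing the Pieces}

\begin{proof}[Proof of Lemma~\ref{lem:ldd}]
Start with $W=V$ and $S=\varnothing$, and repeat the following until $W$ is empty. Pick $x\in W$ and run a BFS from $x$ in $G[W]$. Let $N_r$ be the set of vertices at distance at most $r$ from $x$ in $G[W]$. Take the smallest odd $r\ge1$ with
\[
|N_{r+1}|\le(1+1/\ell)\,|N_{r-1}| .
\]
Make $N_r$ a piece, add $N_{r+1}\setminus N_{r-1}$ to $S$, and delete $N_r$ from $W$.

Let $m=\ell\lceil\log_2n\rceil$. If the inequality failed for all of $r=1,3,\dots,2m-1$, we would have $|N_{2m}|>(1+1/\ell)^m\ge n$. So $r<2m=\Delta/2$, which gives Item~1. Each round adds at most $|N_r|/\ell$ vertices to $S$ and deletes $|N_r|$ vertices from $W$, so $|S|\le n/\ell$.

For Item~2, let $uv$ be an edge between different pieces, and suppose that the piece $N_r$ containing $u$ is created first. In that round $v\in W\setminus N_r$. So $u$ and $v$ are at distances exactly $r$ and $r+1$ from $x$ in $G[W]$, and both are added to $S$.

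Finally, if there is more than one piece, then every piece contains a vertex of $S$, because $G$ is connected. Hence there are at most $n/\ell$ rounds. Each takes $O(n\log n)$ time by Lemma~\ref{lem:bfs}.
\end{proof}

\subsection{Shortest Paths from a Set of Sources}

We use the fact that $m$ points in the plane can be preprocessed deterministically in $O(m\log m)$ time to answer nearest-neighbor queries in $O(\log m)$ time, by point location in their Voronoi diagram~\cite{Kir83,PS85}.

\begin{proof}[Proof of Lemma~\ref{lem:bfs}]
Discard the points outside $W$, and store the nonempty cells in a search tree indexed by grid position. Call two cells \emph{near} if their squares are at distance at most $1$. Each cell is near $O(1)$ cells, itself included.

We compute the BFS layers $L_0=A,L_1,\dots$ in order, until one is empty. Given $L_i$, build a nearest-neighbor structure for it, and list without repetition the cells that are near a cell meeting $L_i$. Query each unreached point of the listed cells, and put it in $L_{i+1}$ if it has a point of $L_i$ within Euclidean distance $1$.

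A cell is a clique, so it meets at most two layers. Each cell is therefore listed $O(1)$ times in the whole search, and there are $O(n)$ queries. The layers are disjoint, so building the structures and the lists also takes $O(n\log n)$ time in total.
\end{proof}

\section{Open Problems}

Our algorithm loses $1$ only in~\eqref{eq:clique}, where it does not determine which vertices of a clique $C$ have eccentricity $\ecc(C)$ and which have $\ecc(C)+1$. Can this be decided by a comparably simple method? That would give a short alternative to the exact algorithm of~\cite{CCGKLZ25}. It would also be interesting to reach error $1$ for disks of arbitrary radii, where a piece of small diameter need not be a union of few cliques.

\end{document}
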